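\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P_{\theta,\Delta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\As}[1]{$\boldsymbol{(#1)}$}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bc}{\mathbf c}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}

\title{Running-Time Lower Bounds for Kernel Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum mean discrepancy (MMD) test and its spectral regularized refinement evaluate the kernel on all pairs of observations, and many approximations aim to lower this cost without losing power. In this paper, we bound from below the running time of \emph{every} two-sample test, on i.i.d.\ data and with an explicitly known kernel. Our main result concerns the Gaussian kernel on the unit ball, in dimension $n^\gamma$ and with bandwidth $n^{-\gamma}$, for any small $\gamma>0$. Suppose that Hopcroft's problem has no truly subquadratic algorithm and that learning with errors is hard. Then no test running in time $n^{2-\epsilon}$ has nontrivial power over the alternatives that the MMD test detects from $n$ observations, however many observations it draws. Subsampling is therefore an optimal way to save time in the worst case. We then study minimax testing with random features. For smoothness $\theta<\frac12$, we show under the same assumptions that separation $\Delta$ requires time $\Delta^{-1/(2\theta)+o(1)}$, and we construct a test with this exponent when the eigenvalues decay exponentially. For polynomial decay and $\theta<\frac12$, we show that no near-linear-time test attains the classical separation rate.
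\end{abstract}

\section{Introduction}

The two-sample problem asks whether two independent samples come from the same distribution. A widely used answer on general domains is the MMD test \citep{gretton}, which compares the mean embeddings of the samples in a reproducing kernel Hilbert space (RKHS). \citet{hagrass} showed that weighting these embeddings by a regularized covariance operator yields a minimax optimal test. For samples of size $n$, the usual implementations take quadratic and cubic time, respectively.

Much work has gone into reducing these costs. In particular, \citet{ms} replace the kernel of the spectral regularized test by random features. They prove that the minimax rate is preserved, at a lower cost, when the likelihood ratio is smooth enough. Such results describe what particular approximations achieve. They leave open whether the trade-off between computation and power belongs to the testing problem itself, or whether a better algorithm could always deliver the power of the exact test in near-linear time.

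The current work shows that the trade-off belongs to the problem, assuming the hardness of problems that involve no statistics. It is not enough to show that the test statistic is hard to compute on worst-case inputs. A competing test need not compute that statistic, may draw more data, and makes promises only about i.i.d.\ samples. A reduction must therefore imitate an exact null hypothesis without knowing the solution of the instance it started from.

We achieve this by encryption. Every observation carries its own sample label, encrypted so that it is unreadable unless two given lists of vectors contain an orthogonal pair. Since decryption is an inner product, we can arrange for the Euclidean distance, and hence the Gaussian kernel, to perform it.

\subsection{Contributions}
\begin{itemize}
\item[(i)] \textit{Quadratic time is necessary.} No truly subquadratic test matches the power of the Gaussian MMD test or of its spectral regularized version, even with unlimited data (Theorem~\ref{t1}). For tests that draw $o(n\log n)$ observations, no cryptographic assumption is needed (Theorem~\ref{t2}).
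\item[(ii)] \textit{Computational limits of minimax testing.} For kernels given by random features and smoothness $\theta<\frac12$, we prove lower bounds on the time needed to reach a given separation (Theorems~\ref{t3} and~\ref{t4}).
\item[(iii)] \textit{A matching test.} Under exponential decay of the eigenvalues, we attain separation $\log n/n$ for every $\theta>0$ with $\tilde O(n^{\max\{1,1/(2\theta)\}})$ operations. By (ii), this exponent is optimal (Theorem~\ref{t5} and Corollary~\ref{c6}).
\end{itemize}

\subsection{Related work}
\citet{ramdas} analyze the trade-off within the family of block MMD tests. Random features \citep{choikim,ms} and thinning \citep{ctt} give subquadratic tests under smoothness or tail conditions. \citet{cps} retain the power of the Gaussian MMD test in subquadratic time in dimension $o(\log n/\log\log n)$. Theorem~\ref{t1} shows that a guarantee of this kind cannot hold for all bandwidths in dimension $n^\gamma$.

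The lower bounds for kernel methods that we know are of two kinds. \citet{cesa} and \citet{fwy} count queries to an unknown kernel, so their bounds do not cover algorithms that exploit the kernel's formula. \citet{bis}, whose work is closest to ours, prove quadratic hardness for Gaussian kernel problems on worst-case inputs and at very high precision. Average-case fine-grained hardness is studied by \citet{ball} for polynomial evaluation, and \citet{kpr} propose a planted orthogonal vectors problem. To our knowledge, no earlier result gives a superlinear bound on the time needed to match the power of the MMD test.

Our proofs borrow several tools. The encryption scheme is that of \citet{afv}, with the trapdoor sampler of \citet{lw}; the treatment of one decrypting key follows \citet{agrawal}. Issuing keys for one half of a search problem and ciphertexts for the other is an idea of \citet{bjkpw}. The polynomials in Lemma~\ref{geo} come from the closest pair reduction of \citet{km}. The test of Section~\ref{upper} combines cross approximation \citep{bebendorf} with the determinant-doubling exchanges of \citet{ak}.

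Sections~\ref{defs} and~\ref{setup} fix the notation and the problems. Section~\ref{lower} presents the lower bounds and Section~\ref{upper} the matching test. Proofs are given in Section~\ref{proofs}, and auxiliary results in Appendix~\ref{app}.

\section{Definitions, notations, and preliminaries}\label{defs}

We write $[N]=\{1,\dots,N\}$, and $\tilde O$ hides logarithmic factors. For distributions $P,Q$ on $\mathcal X$, let $R=\frac{P+Q}2$ and $u=\frac{dP}{dR}-1$, so that $|u|\le1$. For functions on $\mathcal X$, $\|\cdot\|$ is the norm of $L^2(R)$.

\subsection{Random features and the integral operator}
A measurable feature function $\varphi:\mathcal X\times\Omega\to[-1,1]$ and a probability measure $\Xi$ on $\Omega$ define the kernel $K(x,y)=\int\varphi(x,\omega)\varphi(y,\omega)\,d\Xi(\omega)$. Let $\bar\varphi_\omega=\varphi(\cdot,\omega)-\E_R\varphi(\cdot,\omega)$. The centered integral operator of $K$ is $\T=\mathcal S\mathcal S^*$, where
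\[
\mathcal S:L^2(\Xi)\to L^2(R),\qquad \mathcal Sa=\int a(\omega)\bar\varphi_\omega\,d\Xi(\omega).
\]
Its eigenvalues are denoted by $\lambda_1\ge\lambda_2\ge\cdots$.

\subsection{Model of computation}
A \emph{test} is a randomized algorithm on a random access machine with words of logarithmic length. In one step it may draw a fresh observation from $P$ or $Q$, or read a coordinate of an observation. Its sample size is limited only by its running time.

Fix $\alpha,\delta\in(0,1)$. A test has level $\alpha$ if it rejects with probability at most $\alpha$ whenever $P=Q$. It is \emph{nontrivial} over a sequence of classes of alternatives if, for some $\eta>0$, its power is at least $\alpha+\eta$ on all members of all but finitely many of the classes.

A quantity is \emph{negligible} in $r$ if it is $O(r^{-c})$ for every $c$. Two sequences of distributions are \emph{indistinguishable} if every sequence of circuits of size $r^{O(1)}$ accepts them with negligibly different probabilities.

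\section{Problem setup}\label{setup}

\subsection{MMD and spectral regularized MMD tests}
Fix $\gamma\in(0,1)$. Let $\mathcal X_n$ consist of the points in the unit ball of $\mathbb R^{\lfloor n^\gamma\rfloor}$ whose coordinates are multiples of $2^{-\lceil\log_2n\rceil}$. Let $K(x,y)=\exp(-\|x-y\|_2^2/(2h))$, with RKHS $\mathcal H$, and write $K_x=K(\cdot,x)$.

Take independent samples $(X_i)_{i\le n}$ from $P$, $(Y_i)_{i\le n}$ from $Q$ and $(Z_i)_{i\le s}$ from $R$, where $2\le s\le n$. Let $\hat\Sigma$ be the empirical covariance operator of $(K_{Z_i})_{i\le s}$. For a regularizer $g$ with $0\le g\le g(0)$ and $g(0)>0$, put $\tilde K(x,y)=\ip{g(\hat\Sigma)K_x}{K_y}_{\mathcal H}$ and
\[
\hat\eta=\frac1{n(n-1)}\sum_{i\ne j}\big[\tilde K(X_i,X_j)+\tilde K(Y_i,Y_j)\big]-\frac2{n^2}\sum_{i,j}\tilde K(X_i,Y_j).
\]
The choice $g\equiv1$ gives the MMD statistic. The Tikhonov and Showalter regularizers, with any regularization parameter, give the statistics of \citet{hagrass}.

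Fix an integer $B\ge1/\alpha$. The permutation test recomputes $\hat\eta$ for $B$ random permutations of the $X_i$ and $Y_i$. It rejects if $(1+B')/(1+B)\le\alpha$, where $B'$ counts the recomputed values that are at least $\hat\eta$.

Let $\D_n$ be the class of pairs $(P,Q)$ on $\mathcal X_n$ against which this test has power at least $1-\delta$ for \emph{every} $h\le n^{-\gamma}$ and every such $g$ and $s$. A procedure that matches the power of any one of these tests must have high power over $\D_n$.

\subsection{Minimax testing with random features}
Fix $\varphi$ and a positive sequence $(\bar\lambda_i)$. Following \citet{hagrass} and \citet{ms}, we consider
\[
\PP=\big\{(\Xi,P,Q):\ u\in\operatorname{Ran}(\T^\theta),\ \|\T^{-\theta}u\|\le1,\ \|u\|^2\ge\Delta,\ \lambda_i\le\bar\lambda_i\ \forall i\big\}.
\]
Unlike those papers, we bound the eigenvalues from above only.

Our lower bounds hold on the \emph{explicit} part of this class. There, $\Xi$ is uniform on a finite list that is placed in the memory of the test, and observations and list entries are strings of length at most $\Delta^{-\gamma}$. The test knows $\varphi$, $\theta$ and $\Delta$, so nothing about the kernel is hidden from it.

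\section{Lower bounds on the running time}\label{lower}

\subsection{Assumptions}
\noindent\As{A_0} (Hopcroft's problem) For no $\epsilon>0$ and $c<\infty$ can a randomized algorithm decide in time $O(N^{2-\epsilon}D^c)$ whether two lists of $N$ vectors in $\{-D,\dots,D\}^D$ contain vectors $a$ and $b$, one from each list, with $\ip ab=0$.

\medskip\noindent\As{A_1} (Learning with errors) There is a distribution $\chi$ on $\{-r,\dots,r\}$, samplable in time $r^{O(1)}$, such that the following holds for all primes $q$ with $r^{10}\le q\le r^{O(1)}$. If $A\in\Z_q^{r\times(r^2+1)}$ and $s\in\Z_q^r$ are uniform and $e\sim\chi^{r^2+1}$, then $(A,A^\top s+e)$ is indistinguishable from uniform.

\medskip Theorem~\ref{t3} also holds under the following alternative pair.

\medskip\noindent\As{B_0} For no $\epsilon>0$ and $c<\infty$ can a randomized algorithm, given a Boolean circuit $C$ of size $D$ and two lists of $N$ strings, decide in time $O(N^{2-\epsilon}D^c)$ whether $C(a,b)=1$ for some $a$ and $b$ from the respective lists.

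\medskip\noindent\As{B_1} (Attribute-based encryption) There are $r^{O(1)}$-time algorithms that generate public parameters and a secret, derive from the secret a key for any circuit $f$ of size at most $r$, and publicly encrypt $\mu\in\{\pm1\}$ under any input $a$. A key for $f$ recovers $\mu$ in polynomial time if $f(a)=1$. For any fixed $a$ and polynomially many fixed circuits with $f(a)=0$, the encryptions of $1$ and $-1$ under $a$ are indistinguishable, given the public parameters and the keys.

\begin{remark}
(i) \As{A_0} is implied by the moderate-dimension orthogonal vectors conjecture \citep{gao}, which is the same statement for $0/1$ vectors. That conjecture used to be derived from the strong exponential time hypothesis, which was reported refuted in October 2026 together with several other hypotheses (see the introduction of arXiv:2612.19657). We use none of those hypotheses, and we know of no refutation of the conjecture or of \As{A_0}.

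(ii) \As{B_0} follows from \As{A_0}. Its failure would speed up exhaustive search by an exponential factor for all polynomial-size circuits.

(iii) With a truncated discrete Gaussian $\chi$, \As{A_1} is the assumption of \citet{regev} with polynomial modulus. \citet{gvw} derive \As{B_1} from its version with a subexponential modulus-to-noise ratio.
\end{remark}

\subsection{Gaussian kernel}
The following result, proved in Section~\ref{p1}, is our main theorem.

\begin{theorem}[Quadratic time is necessary]\label{t1}
Suppose \As{A_0} and \As{A_1} hold. For all $\alpha,\delta,\gamma\in(0,1)$ and $\epsilon>0$, no level-$\alpha$ test with running time $O(n^{2-\epsilon})$ is nontrivial over $\D_n$.
\end{theorem}

The MMD test has power $1-\delta$ over $\D_n$ and uses $O(n^{2+\gamma})$ operations. Since $\gamma$ is arbitrary, the exponent $2$ is sharp. With a budget $T$, one can apply the exact test to about $\sqrt T$ observations, and no method matches the exact test on $T^{1/2+\epsilon}$ observations. This covers random features, Nystr\"om methods, thinning and trained classifiers alike.

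The next result, proved in Section~\ref{p2}, dispenses with \As{A_1}.

\begin{theorem}[Lower bound without encryption]\label{t2}
Suppose \As{A_0} holds. For all $\alpha,\delta,\gamma\in(0,1)$ and $\epsilon>0$, no level-$\alpha$ test that has running time $O(n^{2-\epsilon})$ and draws $o(n\log n)$ observations is nontrivial over $\D_n$.
\end{theorem}

\begin{remark}
Rescaling gives the same results for $h=1$ on a ball of radius $n^{\gamma/2}$. In either form, the bandwidth is small compared with the typical distance between observations. We make no claim about bandwidths chosen by the median heuristic.
\end{remark}

\subsection{Kernels given by random features}
The following two results are proved in Sections~\ref{p3} and~\ref{p4}.

\begin{theorem}[Arbitrary decay]\label{t3}
Suppose \As{A_0} and \As{A_1} hold, or \As{B_0} and \As{B_1} hold. There is a polynomial-time feature function $\varphi$ with values in $\{-1,0,1\}$ such that, for all $0<\theta<\frac12$, all $(\bar\lambda_i)$ and all $\gamma,\epsilon>0$, no level-$\alpha$ test with running time $O(\Delta^{-1/(2\theta)+\epsilon})$ is nontrivial over the explicit part of $\PP$ as $\Delta\to0$.
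\end{theorem}

Under polynomial decay and for $\theta$ near $\frac12$, we obtain a larger exponent with the periodic ridge features
\begin{equation}\label{haar}
\varphi\big(x,(q,L,\bk)\big)=\psi_L(\ip\bk x\bmod q),\qquad \psi_L=\mathbf 1_{[0,L)}-\mathbf 1_{[L,2L)}.
\end{equation}

\begin{theorem}[Polynomial decay]\label{t4}
Suppose \As{A_0} and \As{A_1} hold. Let $\varphi$ be given by \eqref{haar}, let $\bar\lambda_i=i^{-\beta}$ with $\beta>1$, and let $\frac12-\frac1{2\beta}<\theta<\frac12$. For all $\gamma,\epsilon>0$, no level-$\alpha$ test with running time
\[
O\Big(\Delta^{-\frac12-\frac{\beta+1}{4\theta\beta}+\epsilon}\Big)
\]
is nontrivial over the explicit part of $\PP$ as $\Delta\to0$.
\end{theorem}

\section{Computational complexity of minimax testing}\label{upper}

\subsection{A test based on cross approximation}
The following test selects a few features while inspecting only a small part of the feature matrix. Given integers $n$ and $k$, set $\delta'=\delta/6$, $c_0=\delta'/256$ and
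\[
\lambda=(c_0\Delta)^{\frac1{2\theta}},\quad t=\sqrt{c_0\lambda},\quad l=\lceil t^{-2}\rceil,\quad s=\lceil16k^2t^{-2}\log(2k/\delta')\rceil.
\]

\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Draw fair signs $\varepsilon_1,\dots,\varepsilon_n$. Draw $Z_i$ from $P$ if $\varepsilon_i=1$ and from $Q$ otherwise. Draw $\omega_1,\dots,\omega_l$ from $\Xi$. The entries $M_{ij}=\varphi(Z_i,\omega_j)$ are evaluated only when needed. Set $I=J=\emptyset$.
\item While $M_{\cdot J}M_{IJ}^{-1}$ has an entry of modulus greater than $2$, say in position $(i,i')$, replace $i'$ by $i$ in $I$.
\item Inspect $s$ uniformly random entries of $E=M-M_{\cdot J}M_{IJ}^{-1}M_{I\cdot}$. If none exceeds $t$ in modulus, go to Step 4. Otherwise add the row of one such entry to $I$ and its column to $J$. Accept $H_0$ if $|J|=2k$, and return to Step 2 if not.
\item Let $\Pi$ be the orthogonal projection onto the span of the all-ones vector and the columns of $M_{\cdot J}$. Reject $H_0$ if $\|\Pi\varepsilon\|_2^2>2k/\alpha$.
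\end{enumerate}

The guarantee below is proved in Section~\ref{p5}.

\begin{theorem}[Cross approximation test]\label{t5}
Let $\theta>0$ and $0<\Delta<1$. There are $c,C>0$, depending only on $\alpha,\delta,\theta$, such that the following holds. If $k\ge2$ satisfies $k^2\sum_{i\ge k}\bar\lambda_i\le c\Delta^{2+2/\theta}$ and $n=\lceil Ck/\Delta\rceil$, then Algorithm 1 has level $\alpha$ and power at least $1-\delta$ over $\PP$. The number of arithmetic operations, draws and evaluations of $\varphi$ is
\[
O\big(k^5\log(k/\Delta)\,\Delta^{-\max\{1,1/(2\theta)\}}\big).
\]
\end{theorem}

\subsection{Comparison of upper and lower bounds}

\begin{corollary}[Exponential decay]\label{c6}
Let $\bar\lambda_i=e^{-\tau i}$ with $\tau>0$, and let $\theta>0$. Separation $\Delta$ is attained with $O(\Delta^{-1}\log\Delta^{-1})$ observations and $\tilde O(\Delta^{-\max\{1,1/(2\theta)\}})$ operations. Under the assumptions of Theorem~\ref{t3}, neither exponent can be lowered for general $\varphi$.
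\end{corollary}

For $\theta\le\frac12$, the test of \citet{ms} attains separation $(\log n/n)^{2\theta}$ in cubic time. Corollary~\ref{c6} shows that $2\theta$ is the best exponent attainable in near-linear time. A separation of order $\log n/n$ is statistically possible, but it costs time $n^{1/(2\theta)+o(1)}$. The change of regime at $\theta=\frac12$ is thus computational.

\begin{corollary}[Polynomial decay]\label{c7}
In the setting of Theorem~\ref{t4}, a level-$\alpha$ test that is nontrivial at separation $\Delta\asymp n^{-4\theta\beta/(4\theta\beta+1)}$ cannot have running time
\[
O\Big(n^{1+\frac{\beta(1-2\theta)}{4\theta\beta+1}-\epsilon}\Big)\quad\text{for any }\epsilon>0.
\]
\end{corollary}

This is the rate that \citet{ms} attain for $\theta>\frac12-\frac1{4\beta}$. For $\theta\le\frac12-\frac1{2\beta}$, Theorem~\ref{t3} already excludes near-linear time at this rate.

\section{Conclusion}
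We have shown that the quadratic cost of the Gaussian MMD test cannot be avoided by any algorithm that keeps its power. We have also determined the time exponent of minimax testing with random features under exponential decay. The lower bounds are conditional, and their hard instances are constructed for the purpose. For polynomial decay our bounds do not match, and for $\theta\ge\frac12$ we have no superlinear lower bound. These cases remain open.

\section{Proofs}\label{proofs}

An \emph{instance} consists of lists $a_1,\dots,a_N$ and $b_1,\dots,b_l$ in $\{-r,\dots,r\}^r$ such that all inner products between the lists are nonnegative and all inner products within a list, including squared norms, are positive. A \emph{solution} is a pair $(i,j)$ with $\ip{a_i}{b_j}=0$. By Lemma~\ref{iso}, to contradict \As{A_0} it suffices to distinguish instances with no solution from instances with exactly one, denoted by $(i^*,j^*)$, in time $O((Nl)^{1-\epsilon'})$ for some $\epsilon'>0$.

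In each lower bound proof, we suppose that a test of the excluded kind exists and has power at least $\alpha+\eta$. We may assume $\epsilon\le\frac12$. Decreasing $\gamma$ shrinks the classes, after padding with zeros, so we may also assume $\gamma\le\epsilon/4$.

Encryption is public in the schemes we use. Hence indistinguishability of one ciphertext extends to polynomially many, by replacing them one at a time. The instance and its solution serve as advice to the distinguishing circuit.

\subsection{Proof of Theorem \ref{t1}}\label{p1}
Let $N=l=\lfloor n^{1-\gamma}\rfloor$ and $r=\lceil n^{\gamma_0}\rceil$, with $\gamma_0>0$ small. List the vectors of an instance as $v_1,\dots,v_{2N}$, and let $\sigma_i\in\{0,1\}$ indicate the list containing $v_i$. Set up the scheme of Proposition~\ref{enc} with a prime $q\in[r^{10},2r^{10}]$, and generate a key $\bk_i$ for every $v_i$. Represent $\Z_q$ by $\{0,\dots,q-1\}$, and let
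\[
\mathcal G=\{t\in\Z:\ 0\le t\le2d_1q^2,\ \operatorname{dist}(t,q\Z)<q/4\}.
\]

For $\mu\in\Z_q$, generate a record $(\sigma_i,\xi)$ as follows. Draw $i\in[2N]$ and $t\in\mathcal G$ uniformly, draw $\bc=\Enc(v_i,\mu)$, and put
\[
\xi=(v_i,\zeta\otimes\zeta),\qquad
\zeta=\begin{cases}(\bc,\bk_i,t),&\sigma_i=0,\\(\bk_i,\bc,-1),&\sigma_i=1.\end{cases}
\]
Let $\mathsf P$ and $\mathsf Q$ be the laws of this record for $\mu=0$ and $\mu=(q-1)/2$, given the public parameters and keys. The dimension of $\xi$, its squared norm, $|\mathcal G|$ and the cost of the scheme are bounded by fixed powers of $r$. Choose $\gamma_0$ so that all of them are at most $V=\lfloor n^{\gamma/8}\rfloor$. The reduction runs the test on the images $P=\iota\mathsf P$ and $Q=\iota\mathsf Q$ under the map of Lemma~\ref{geo}.

\emph{Instances with a solution.} For records with indices $i,j$ such that $\sigma_i=0$ and $\sigma_j=1$,
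\[
\ip\xi{\xi'}=\ip{v_i}{v_j}+(H-t)^2\ge0,\qquad H=\ip\bc{\bk_j}+\ip{\bk_i}{\bc'}\in[0,2d_1q^2].
\]
Suppose $\ip{v_i}{v_j}=0$. By Proposition~\ref{enc}(i), $H\equiv\mu+\mu'+e\pmod q$ with $|e|\le10r^9$. For large $n$, it follows that $H\in\mathcal G$ if and only if $\mu=\mu'$.

Thus a record from $\mathsf P$ and a record from $\mathsf Q$ on different sides always have a positive product. Two records from $\mathsf P$ whose indices form the solution have product zero with probability $1/|\mathcal G|\ge1/V\ge C_1N/n$. By Lemma~\ref{geo}, $(P,Q)\in\D_n$ for every value of the keys. The test therefore rejects with probability at least $\alpha+\eta$.

\emph{Instances with no solution.} Now $\ip{v_i}{v_j}\ne0$ for all $i,j\in[2N]$. By Proposition~\ref{enc}(ii), replacing every ciphertext by a uniform vector changes the rejection probability by $o(1)$. After this replacement, both samples have the same law given the keys. The test therefore rejects with probability at most $\alpha+o(1)$.

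The reduction takes time $O(n^{2-\epsilon+\gamma})=O(n^{2-3\gamma})$, whereas $Nl\asymp n^{2-2\gamma}$. This contradicts \As{A_0}. \qed

\subsection{Proof of Theorem \ref{t2}}\label{p2}
Let $N=l=\lfloor n/C_1\rfloor$ and $r=\lfloor n^{\gamma/30}\rfloor$. An instance defines $2N$ records $(0,a_i)$ and $(1,b_j)$. Let $\mathsf P$ be uniform on them and $P=\iota\mathsf P$. If there is exactly one solution, let $\mathsf Q$ be uniform on the other $2N-2$ records and $Q=\iota\mathsf Q$. Lemma~\ref{geo} gives $(P,Q)\in\D_n$. The reduction cannot sample from $Q$, so it looks instead for the records to which the test is sensitive.

Let $n'=\lceil cn\log n\rceil$, with $c>0$ so small that $e^{-2n'/N}\ge n^{-\epsilon/32}$. For large $n$, the test draws at most $n'$ observations. A \emph{run} is the following experiment. Give each record an independent Poisson$(n'/N)$ count, apply $\iota$ to it independently that many times, and shuffle the resulting points. If there are fewer than $n'$ points, output $0$. Otherwise use them as the second sample, draw the first sample from $P$, and output $1$ if the test rejects and $0$ if not.

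Let $F$ be the expected output given the counts. Given their total number, the points are i.i.d.\ from $P$, so $\E F\le\alpha$. Let $\mathcal E$ be the event that both records of the solution have count zero. Given $\mathcal E$, the points are i.i.d.\ from $Q$, and there are at least $n'$ of them with probability $1-o(1)$. Hence $\E[F\mid\mathcal E]\ge\alpha+\eta/2$.

Split each list into $G=\lceil n^{\epsilon/8}\rceil$ blocks of nearly equal size. For a block $I$ of the first list and a block $J$ of the second, define
\[
v(I,J)=\Var\big(\E[F\mid\text{counts in }I\cup J]\big).
\]
The pair of blocks containing the solution satisfies
\[
v(I,J)\ge\Pr(\mathcal E)\,\eta^2/4\ge v_0:=\eta^2n^{-\epsilon/32}/4.
\]
In the Hoeffding decomposition of $F$ over the $2G$ independent blocks, $v(I,J)=\E F_I^2+\E F_J^2+\E F_{IJ}^2$. So $\sum_{I,J}v(I,J)\le G\Var F\le G$, and at most $4G/v_0$ pairs have $v(I,J)\ge v_0/4$.

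Now $v(I,J)$ is the covariance of the outputs of two runs that share the counts in $I\cup J$ and are otherwise independent. By Hoeffding's inequality, $O(v_0^{-2}\log n)$ runs per pair estimate all these values within $v_0/4$, with probability $1-o(1)$. Search exhaustively the pairs whose estimate is at least $v_0/2$, stopping after $4G/v_0$ pairs. This finds a unique solution with probability $1-o(1)$, in time
\[
\tilde O\big(G^2v_0^{-2}n^{2-\epsilon+\gamma}+N^2r/(Gv_0)\big)=O(n^{2-\epsilon/16}).
\]
This contradicts \As{A_0}. \qed

\subsection{Proof of Theorem \ref{t3}}\label{p3}
Under \As{B_0}, use instances of the circuit problem and put $f_j=C(\cdot,b_j)$. Under \As{A_0}, put $f_j(a)=\mathbf 1\{\ip a{b_j}=0\}$. For the latter circuits, Proposition~\ref{enc} with messages $0$ and $(q-1)/2$ provides the scheme described in \As{B_1}. One proof therefore covers both cases.

An observation $x$ consists of an input $a$ and a ciphertext. A feature $\omega$ consists of the public parameters, a circuit $f$ and a key for $f$. Let $\varphi(x,\omega)$ be the decrypted sign if $f(a)=1$, and $0$ otherwise.

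Let $\Delta=1/n$, $N=n$, $l=\lfloor n^{1/(2\theta)-1}\rfloor$ and $r=\lceil n^{\gamma_0}\rceil$. Given an instance, let $\Xi$ be uniform on features $\omega_1,\dots,\omega_l$ for $f_1,\dots,f_l$. The reduction supplies observations $(a_i,\Enc(a_i,\mu))$ with $i$ uniform, where $\mu=1$ in the first sample and $\mu=-1$ in the second. For small $\gamma_0$, the strings have length at most $\Delta^{-\gamma}$, and the time is $(l+n^{1/(2\theta)-\epsilon})r^{O(1)}=O((Nl)^{1-\epsilon'})$.

For the analysis, change $\mu$ to $1$ in the second sample whenever $f_j(a_i)=0$ for all $j$. This changes the rejection probability by $o(1)$. Let $P,Q$ be the resulting laws given the keys. If there is no solution, then $P=Q$.

If there is exactly one solution, then $u=\varphi(\cdot,\omega_{j^*})$ and all other features vanish, $R$-almost surely. So $\|u\|^2=1/N=\Delta$ and $\T=l^{-1}u\otimes u$. Its only nonzero eigenvalue is $1/(Nl)$, which is at most $\bar\lambda_1$ for large $n$. Moreover, $\|\T^{-\theta}u\|^2=(Nl)^{2\theta}/N\le1$. Hence $(\Xi,P,Q)\in\PP$, and Lemma~\ref{iso} gives a contradiction. \qed

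\subsection{Proof of Theorem \ref{t4}}\label{p4}
Let $\Delta=1/n$, $r=\lceil n^{\gamma_0}\rceil$ and
\[
l=\lfloor(64\Delta)^{-\frac1{2\theta\beta}}\rfloor,\qquad w_0=l^{1-\beta},\qquad N=\lfloor(w_0\Delta)^{-1/2}\rfloor,\qquad \phi=1/N.
\]
Then $Nl\asymp\Delta^{-\frac12-\frac{\beta+1}{4\theta\beta}}$ and $w_0\Delta\le\phi^2\le4w_0\Delta$. Since $\beta-1<2\theta\beta$, we have $w_0\ge64\Delta$, and so $\phi\le w_0/4$.

Let $T$ be the running time of the test. Choose a prime $q$ of order $r^C$ and put $L=\lfloor qw_0/4\rfloor$, with the constant $C\ge10$ so large that $Tr^9/L\to0$. Then $w=2L/q$ lies in $[w_0/4,w_0/2]$.

The reduction generates keys $\bk_j$ for the $b_j$ and lets $\Xi$ be uniform on the triples $(q,L,\bk_j)$. It supplies observations $\Enc(a_i,\mu)$ with $i$ uniform, where $\mu$ is a uniform integer in $[0,L)$ for the first sample and in $[L,2L)$ for the second. For small $\gamma_0$, the strings have length at most $\Delta^{-\gamma}$ and the time is $O((Nl)^{1-\epsilon'})$.

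Let $U$ be uniform on $\Z_q^{d_1}$. If there is no solution, Proposition~\ref{enc}(ii) lets us replace both laws by $U$. The test then rejects with probability at most $\alpha+o(1)$.

Suppose there is exactly one solution. Ciphertexts with $i\ne i^*$ may again be replaced by draws from $U$. A ciphertext with $i=i^*$ is determined by its first $d_1-1$ coordinates and by $\ip\bc{\bk_{j^*}}=\mu+e$, where $|e|\le5r^9$. Since $\mu$ is independent of $e$ and of those coordinates, replacing $\mu+e$ by $\mu$ costs at most $5r^9/L$ in total variation per observation. By Proposition~\ref{enc}(iii), those coordinates may then be made uniform. Up to $o(1)$, the test therefore behaves as it does on
\[
P=(1-\phi)U+\phi U_+,\qquad Q=(1-\phi)U+\phi U_-,
\]
where $\varphi_j$ is the $j$th feature and $U_\pm$ is $U$ conditioned on $\varphi_{j^*}=\pm1$.

By Proposition~\ref{enc}(iv), it remains to show that $(\Xi,P,Q)\in\PP$ when the keys are distinct. Put $w'=(1-\phi)w+\phi\in[w_0/4,w_0]$. Direct calculation gives
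\[
\frac{dR}{dU}=1-\phi+\frac\phi w\varphi_{j^*}^2\le2,\qquad u=\frac\phi{w'}\varphi_{j^*},\qquad \|u\|^2=\frac{\phi^2}{w'}\in[\Delta,16\Delta].
\]
Distinct keys with last coordinate $1$ are pairwise linearly independent. So the $\varphi_j$ are orthogonal in $L^2(U)$, with squared norm $w$. Hence $\T$ has rank at most $l$ and norm at most $2w/l\le l^{-\beta}$, which gives $\lambda_i\le i^{-\beta}$.

Finally, $\E_R\varphi_{j^*}=0$, so $u=\mathcal Sa$ for a function $a$ supported on the $j^*$th feature, with $\|a\|_{L^2(\Xi)}^2=l\|u\|^2/w'$. Thus $\|\T^{-1/2}u\|^2\le4l^\beta\|u\|^2$. By H\"older's inequality,
\[
\|\T^{-\theta}u\|^2\le\|u\|^{2-4\theta}\|\T^{-1/2}u\|^{4\theta}\le64\Delta\,l^{2\theta\beta}\le1.
\]
Lemma~\ref{iso} now contradicts \As{A_0}. \qed

\subsection{Proof of Theorem \ref{t5}}\label{p5}
The $Z_i$ are i.i.d.\ from $R$, and $\E[\varepsilon_i\mid Z_i]=u(Z_i)$. We identify a function with its vector of values at the $Z_i$ and write $\|\cdot\|_n=n^{-1/2}\|\cdot\|_2$. Steps 2 and 3 do not use the signs, so
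\begin{equation}\label{noise}
\E\big[\|\Pi(\varepsilon-u)\|_2^2\ \big|\ (Z_i),\Pi\big]\le\operatorname{rank}\Pi\le2k.
\end{equation}
Under $H_0$ we have $u=0$, and Markov's inequality gives level $\alpha$.

\emph{Cost.} An exchange in Step 2 more than doubles $|\det M_{IJ}|$, by Cramer's rule. An addition in Step 3 multiplies it by the modulus of an entry of the Schur complement $E$, which exceeds $t$. Since $|\det M_{IJ}|\le(2k)^{2k}$, there are at most $2k\log_2(2k/t)$ exchanges. Each scan in Step 2 costs $O(nk^2)$. Step 3 is performed at most $2k$ times at cost $O(sk^2)$ each. These bounds give the stated total.

\emph{Early acceptance.} Suppose $|J|$ reaches $2k$, and let $\varsigma_i$ be the singular values of $M$. By interlacing,
\[
t^{2k}<|\det M_{IJ}|\le(\varsigma_1\varsigma_{k+1})^k\le(\sqrt{nl}\,\varsigma_{k+1})^k.
\]
Projecting every feature onto the constants and the first $k-1$ eigenfunctions of $\T$ shows that $\E\varsigma_{k+1}^2\le nl\sum_{i\ge k}\lambda_i$. Early acceptance therefore has probability at most $(nl)^2t^{-4}\sum_{i\ge k}\bar\lambda_i$. Since $(nl)^2t^{-4}=O(k^2\Delta^{-2-2/\theta})$, this is at most $\delta'$ when $c$ is small relative to $C$.

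\emph{The residual.} After Step 2, all entries of $E$ have modulus at most $4k$. If a fraction greater than $t^2/(16k^2)$ of them exceed $t$ in modulus, Step 3 misses them with probability at most $\delta'/(2k)$. Outside an event of probability $\delta'$, the algorithm thus enters Step 4 only when $\|E\|_F^2\le2t^2nl$.

\emph{Approximation of $u$.} Let $u_1$ be the component of $u$ on the eigenvalues that are at least $\lambda$. Then $\|u-u_1\|^2\le\lambda^{2\theta}\le c_0\|u\|^2$, and $u_1=\mathcal Sa$ with $\|a\|^2_{L^2(\Xi)}\le\|u\|^2/\lambda$. Put $\mathbf a=(a(\omega_j))_{j\le l}$ and $\hat u=l^{-1}\sum_j\mathbf a_j\bar\varphi_{\omega_j}$. Since $\hat u$ is unbiased for $u_1$,
\[
\E\|u-\hat u\|_n^2\le c_0\|u\|^2+\frac{\|u\|^2}{\lambda l}\le2c_0\|u\|^2.
\]
With probability at least $1-2\delta'$, we have both $\|u-\hat u\|_n^2\le\|u\|^2/128$ and $\|\mathbf a\|_2^2/l\le\|u\|^2/(\lambda\delta')$. The latter and the residual bound give $\|l^{-1}E\mathbf a\|_n^2\le\|u\|^2/128$. As $\hat u-l^{-1}E\mathbf a$ lies in the range of $\Pi$, we obtain $\|u-\Pi u\|_n\le\|u\|/5$.

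\emph{Power.} Since $|u|\le1$, Chebyshev's inequality gives $\|u\|_n^2\ge\|u\|^2/2$, except with probability $4/(n\Delta)\le\delta'$. Then $\|\Pi u\|_n\ge\|u\|/2$. By \eqref{noise}, outside one more event of probability $\delta'$,
\[
\|\Pi\varepsilon\|_2\ge\tfrac12\sqrt{n\Delta}-\sqrt{2k/\delta'}>\sqrt{2k/\alpha}
\]
when $C$ is large. The exceptional events have total probability at most $6\delta'=\delta$. \qed

\subsection{Proofs of Corollaries \ref{c6} and \ref{c7}}
For Corollary~\ref{c6}, apply Theorem~\ref{t5} with $k=O(\log\Delta^{-1})$. For the feature function of Theorem~\ref{t3}, all matrix computations involve numbers of polylogarithmic length, and one evaluation costs $\Delta^{-O(\gamma)}$. Theorem~\ref{t3} therefore gives optimality of the time exponent for $\theta<\frac12$.

For any $\theta$, let $R$ be uniform on $\{\pm1\}$ and $u(x)=\sqrt\Delta\,x$, and take the single feature $e^{-\tau/2}x$. This alternative lies in $\PP$ for small $\Delta$. Each observation has divergence $O(\Delta)$ from $R$, so $\Omega(1/\Delta)$ observations, and hence steps, are needed.

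Corollary~\ref{c7} follows by substituting the rate into Theorem~\ref{t4}. \qed

\appendix
\section{Technical Results}\label{app}

The first lemma is a standard combination of splitting and isolation \citep{vv}.

\begin{lem}\label{iso}
Let $N,l,r$ be efficiently computable integer functions of $n$ with values in $[n^c,n^C]$, where $0<c<C$. Suppose an algorithm runs on instances of these sizes in expected time $O((Nl)^{1-\epsilon'})$. Suppose also that, for constants $p_0<p_1$ and all large $n$, it outputs $1$ with probability at most $p_0$ if there is no solution, and at least $p_1$ if there is exactly one. Then \As{A_0} is false. The same holds for \As{B_0} and circuits of size at most $r$.
\end{lem}

\begin{proof}
Given lists of length $N_0$ in $\{-D,\dots,D\}^D$, put $n=\lfloor N_0^{1/C}\rfloor$. If $D^2+2>r$, then $D\ge N_0^{\Omega(1)}$, and exhaustive search already takes time $N_0D^{O(1)}$.

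Otherwise, replace $a$ by $(a\otimes a,1,0)$ and $b$ by $(b\otimes b,0,1)$, and pad with zeros. This preserves the solutions and gives the required signs of the inner products. A vector can be \emph{deleted} by replacing it with $(0,1,1)$. Split the lists into blocks of sizes $N$ and $l$, padding with deleted vectors.

Consider a pair of blocks in which $m\ge1$ vectors of the first block belong to solutions. Keep each vector of that block with probability $2^{-j}$. If $m2^{-j}\in[\frac14,\frac12]$, exactly one of the $m$ vectors remains with probability at least $\frac18$. Guess $j$ among the $O(\log n)$ possibilities, and then treat the second block in the same way. This leaves exactly one solution with probability $\Omega(\log^{-2}n)$.

For each pair of blocks, try $O(\log^3n)$ such deletions, and estimate each output probability within $(p_1-p_0)/3$ from $O(\log n)$ runs. Report a solution if some estimate exceeds $(p_0+p_1)/2$. Deletion never creates solutions, so the answer is correct with probability $1-o(1)$. The time is $N_0^{2-\Omega(1)}D^{O(1)}$. For circuits, mark deleted strings with an extra bit and argue identically.
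\end{proof}

\begin{lem}\label{geo}
Let $V=\lfloor n^{\gamma/8}\rfloor$. Call $(\sigma,\xi)$ a \emph{record} on side $\sigma\in\{0,1\}$ if $\xi\in\Z^V$ and $\|\xi\|_2^2\le V$. There are a constant $C_1$ and a randomized map $\iota$ from records to $\mathcal X_n$, computable in time $O(n^\gamma)$, with the following property. Let $\mathsf P,\mathsf Q$ be laws of records such that
\begin{itemize}
\item[(a)] any two records in their supports that lie on different sides satisfy $\ip\xi{\xi'}\ge0$, with strict inequality if one is in the support of $\mathsf P$ and the other in that of $\mathsf Q$;
\item[(b)] $\mathsf P\ge(\mathsf P_0+\mathsf P_1)/(2N)$ for laws $\mathsf P_\sigma$ on side $\sigma$, and independent records from $\mathsf P_0$ and $\mathsf P_1$ satisfy $\ip\xi{\xi'}=0$ with probability at least $C_1N/n$.
\end{itemize}
Then $(\iota\mathsf P,\iota\mathsf Q)\in\D_n$ for all $n\ge n_0(\gamma,\delta,B)$.
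\end{lem}

\begin{proof}
Let $p\in[V,2V]$ be prime and $\nu=\lceil25/\gamma\rceil$, so that $p^\nu\ge n^3$ and $p>\nu$ for large $n$. Given a record, draw a uniform polynomial $f$ of degree less than $\nu$ over $\mathbb F_p$. Let $e\in\{0,1\}^{p^2}$ be the indicator of the graph of $z\mapsto f(z)+\sigma z^\nu$.

By the four-square theorem, there is $\pi\in\Z^8$ with $\|\pi\|_2^2=V-\|\xi\|_2^2$, supported on the first four coordinates if $\sigma=0$ and on the last four if $\sigma=1$. Let $\rho$ be the least power of two with $\rho^2\ge V^2p+V$, and define
\[
\iota(\sigma,\xi)=\rho^{-1}\big(Ve,\ (-1)^\sigma\xi,\ \pi\big),
\]
padded with zeros. All images lie in $\mathcal X_n$ and have the same norm, and $\rho^2=O(n^{3\gamma/8})$.

\emph{Distances.} With probability $1-O(1/n)$, the at most $3n$ observations have distinct polynomials $f$. Assume this, and consider two observations $x,x'$. If they lie on the same side, their graphs share at most $\nu-1$ points, so
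\[
\rho^2\ip x{x'}\le V^2(\nu-1)+V<V^2\nu.
\]
If they lie on different sides, then $\rho^2\ip x{x'}=V^2\ip e{e'}-\ip\xi{\xi'}\le V^2\nu$. Call the pair a \emph{link} if equality holds.

The numbers $\rho^2\ip x{x'}$ are integers, and $1/(\rho^2h)\ge n^{\gamma/2}$ for large $n$. Put $\epsilon_n=\exp(-n^{\gamma/2})$. Then all links have the same kernel value $\kappa\le\epsilon_n$, and all other pairs have kernel value at most $\kappa\epsilon_n$.

\emph{Links.} By (a), no link joins an $X_i$ to a $Y_j$. Two observations on different sides with $\ip\xi{\xi'}=0$ form a link exactly when a uniform monic polynomial of degree $\nu$ has $\nu$ distinct roots. This has probability $\binom p\nu p^{-\nu}\ge\nu^{-\nu}$.

Fix $m$ with $B(2/3)^m\le\delta/2$. By (b), $n/N\ge C_1$. With probability $1-O(1/C_1)$, at least $n/(4N)$ of the $X_i$ come from each of the components $\mathsf P_0$ and $\mathsf P_1$. Pair them off. The pairs are links independently, and the expected number of links among them is at least $C_1\nu^{-\nu}/4$. For large $C_1$ and $n$, with probability at least $1-\delta/2$, the polynomials are distinct and there are $m$ disjoint links. We work on this event.

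\emph{Regularization.} Let $\Pi$ project $\mathcal H$ onto the span of the $K_{Z_i}$. Their Gram matrix has least eigenvalue at least $1-s\kappa\ge\frac12$. Hence $\|\Pi K_x\|_{\mathcal H}^2\le2s\kappa^2$ for every $x$ among the $X_i$ and $Y_i$. The operator $g(\hat\Sigma)/g(0)-I$ is self-adjoint, has norm at most $1$, and vanishes on the kernel of $\Pi$. For distinct $x,x'$ among these observations, it follows that
\[
\Big|\frac{\tilde K(x,x')}{g(0)\kappa}-\mathbf 1\{x,x'\text{ form a link}\}\Big|\le(2n+1)\epsilon_n.
\]
For large $n$, these errors sum to less than $\frac12$ over all pairs.

\emph{Permutations.} The sum of $\tilde K$ over all pairs is invariant under permutations. So $\hat\eta$ is a strictly increasing function of the sum over pairs within the same sample. Every link among the $X_i$ and $Y_i$ lies within one sample. Thus any permutation that separates a link strictly decreases $\hat\eta$.

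A uniform permutation keeps $m$ given disjoint pairs together with probability at most $(n/(2n-2m))^m\le(2/3)^m$. Hence $B'=0$, and the test rejects, with conditional probability at least $1-\delta/2$.
\end{proof}

The last result is a variant of the scheme of \citet{afv}. We include a proof because we need its exact form.

\begin{pro}\label{enc}
Suppose \As{A_1} holds, and let $q$ be a prime with $r^{10}\le q\le r^{O(1)}$. For large $r$, there is a scheme with public parameters $\mathrm{pp}$, keys $\bk\in\Z_q^{d_1}$ for vectors $b\in\{-r,\dots,r\}^r$, and ciphertexts
\[
\Enc(a,\mu)=\bc^0+(0,\dots,0,\mu)\in\Z_q^{d_1},\qquad a\in\{-r,\dots,r\}^r,\quad\mu\in\Z_q,
\]
where $\bc^0$ is generated from $\mathrm{pp}$ and $a$ alone. Keys have last coordinate $1$. The length $d_1$ and the expected running times are bounded by powers of $r$ whose exponents do not depend on $q$. Fix $a$ and polynomially many $b_j$, with independently generated keys $\bk_j$.
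\begin{itemize}
\item[(i)] If $\ip a{b_j}=0$, then $\ip{\bc^0}{\bk_j}$ is congruent modulo $q$ to an integer of modulus at most $5r^9$.
\item[(ii)] If no $b_j$ is orthogonal to $a$, then $\bc^0$ is indistinguishable from an independent uniform vector, given $\mathrm{pp}$ and the keys.
\item[(iii)] If exactly one $b_j$ is orthogonal to $a$, the same holds for the first $d_1-1$ coordinates of $\bc^0$.
\item[(iv)] The keys are distinct, except with negligible probability.
\end{itemize}
\end{pro}

\begin{proof}
Let $m=r^2$ and $k=r\lceil\log_2q\rceil\le r^2$. Let $\operatorname{bin}:\Z_q^r\to\{0,1\}^k$ be binary expansion, with image $\Gamma$, and let $G$ be the matrix with $G\operatorname{bin}(y)=y$.

We use the following case of the leftover hash lemma \citep[Lemmas 2.2 and 2.4]{dodis}. Let $H\in\Z_q^{r'\times m}$ be uniform, let $x$ be independent and uniform on a set of at least $2^m$ vectors, and fix $e$. Then replacing $Hx$ in $(H,Hx,e^\top x)$ by an independent uniform vector changes the law by at most $\frac12(q^{r'+1}2^{-m})^{1/2}$ in total variation. For $r'\le r+1$, this is negligible.

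\emph{Parameters.} Draw $A\in\Z_q^{r\times m}$, $v\in\Z_q^r$, $B_1,\dots,B_r\in\Z_q^{r\times k}$ and a secret $S\in\{0,1\}^{m\times k}$ uniformly. Put $B_0=AS+G$ and $\mathrm{pp}=(A,v,B_0,\dots,B_r)$.

\emph{Keys.} Write $b(i)$ for the coordinates of $b$, and let $B_b=\sum_{i=1}^rb(i)B_i$ and $\mathcal Z=\{-4r^6,\dots,4r^6\}^m$. Draw $(z,y_0,y)$ uniformly from
\[
\mathcal K_b=\{(z,y_0,y)\in\mathcal Z\times\Gamma\times\Gamma:\ Az+B_0y_0+B_by=v\},
\]
and put $\bk=(-z,-y_0,-b(1)y,\dots,-b(r)y,1)$.

To sample the triple, draw $y\in\Gamma$ and an integer vector $w$ with $\|w\|_\infty\le4r^6+r^4$ uniformly. Set $y_0=\operatorname{bin}(v-Aw-B_by)$ and $z=w-Sy_0$, and repeat unless $z\in\mathcal Z$. Since $\|Sy_0\|_\infty\le r^4$, the accepted pairs $(w,y)$ correspond bijectively to $\mathcal K_b$ through $w=z+Sy_0$.

An attempt succeeds whenever $\|w\|_\infty\le4r^6-r^4$, which has probability at least $\frac12$. Each key therefore has probability at most $2^{1-m}$, which proves (iv).

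There is a second sampler for the same law. Suppose that $B_b=AS_b+tG$ for a known $t\ne0$ and a known $S_b$ with $\|S_by\|_\infty\le r^4$ on $\Gamma$. Then the same argument applies with $y_0$ uniform, $y=\operatorname{bin}(t^{-1}(v-Aw-B_0y_0))$ and $z=w-S_by$.

\emph{Ciphertexts.} Put $a(0)=0$. Draw $s\in\Z_q^r$ and $S_0,\dots,S_r\in\{0,1\}^{m\times k}$ uniformly, and draw $(e,e')\sim\chi^{m+1}$. Let $\bc^0=(c,c_0,\dots,c_r,c')$, where
\[
c=A^\top s+e,\qquad c_i=(B_i+a(i)G)^\top s+S_i^\top e,\qquad c'=v^\top s+e'.
\]
Put $S_b=\sum_{i=1}^rb(i)S_i$, so that $\|S_by\|_\infty\le r^4$. Then
\[
\ip{\bc^0}\bk\equiv-\ip ab\,s^\top Gy+e'-e^\top(z+S_0y_0+S_by).
\]
The last two terms together have modulus at most $r+r^3(4r^6+r^2+r^4)\le5r^9$. This proves (i).

\emph{Proof of (ii) and (iii).} In each experiment below, keys are uniform on the sets $\mathcal K_b$, with a default value if the set is empty. Their conditional law thus depends only on $\mathrm{pp}$. In case (iii), $c'$ is omitted throughout.

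\begin{enumerate}
\item Replace $B_0$ by a uniform matrix. The change is negligible, by the leftover hash lemma applied to the columns of $S$.

\item Replace $B_i$ by $AS_i-a(i)G$ for $0\le i\le r$, using the matrices $S_i$ of the ciphertext. These previously entered only through $S_i^\top e$, so the change is again negligible. Now $c_i=S_i^\top c$ and $B_b=AS_b-\ip abG$. Since $|\ip ab|\le r^3<q$, the second sampler efficiently produces all keys with $\ip ab\ne0$.

\item In case (iii), let $b$ be the orthogonal vector. Draw its triple uniformly from $\mathcal Z\times\Gamma\times\Gamma$, and then define $v=Az+B_0y_0+B_by$. Given $v$, the triple is still uniform on $\mathcal K_b$. Since $Az$ is nearly uniform given $A$, the change is negligible.

\item The experiment can now be generated efficiently from $(A,v,c,c')$ in case (ii), and from $(A,c)$ in case (iii). By \As{A_1}, we may replace $c$, and in case (ii) also $c'$, by independent uniform values.

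\item Undo Step 3. Apply the leftover hash lemma to the columns of the $S_i$, with $H$ obtained by appending the row $c^\top$ to $A$. This replaces all the $B_i$ and $c_i$ by independent uniform values. Finally, undo Step 1.
\end{enumerate}

The public parameters and keys again have their original law, while the relevant coordinates of the ciphertext are uniform and independent of them.
\end{proof}

\end{document}
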